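# An Efimov Tower of Resonances in Planar QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that the two-body equation proposed by Abhinav and Panigrahi for planar QED has an infinite geometric tower of resonances, once a factor of $r$ missing from its radial form is restored. This holds for every nonzero coupling and in every partial wave. The tower accumulates inside the continuum, at the Bragg energy of the oscillating gauge potential. Its scaling ratio, its relative widths and the log-periodic spectral density are obtained in closed form. They follow from an exact reduction of a class of Wigner–von Neumann potentials with a Coulomb tail to the massless Dirac–Coulomb equation. The reduction continues the Green function around the Bragg point to all of its sheets.

## 1 Introduction

Gauge fields in 2+1 dimensions admit a Chern–Simons term, which attaches flux to charge [1]. For non-relativistic matter this shifts the relative angular momentum of a pair by a constant [2]. Abhinav and Panigrahi [3] retained the Maxwell dynamics as well and obtained a shift that oscillates with the separation. From its local minima and a WKB count, they argued for shallow resonances of Efimov type. The count, however, rests on an attraction $-s_0^2/r^2$ which is added to their equation with a free constant $s_0$. No resonance pole is located and no scaling ratio is derived.

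The Efimov effect [4] is hard to obtain in a plane. It is absent for three bosons with short-range forces [5], and it is replaced by a doubly exponential spectrum for $p$-wave resonant fermions [6]. A geometric tower of *resonances* is known for massless Dirac fermions in a supercritical Coulomb field [7–9], and its first members have been observed in graphene [10].

Oscillating potentials of size $1/r$ have a separate history, starting with von Neumann and Wigner [11]. They single out a Bragg energy inside the continuum, near which the Jost and Weyl functions were analysed in [12–14]. Without a Coulomb part, the spectral density generically has a power-law zero there [12, 15]. Kameoka and Nakamura [16] defined resonances for such potentials, with Coulomb tails allowed, by continuing the resolvent to a complex neighbourhood of the positive axis *with the Bragg energies removed*. We know of no description of the poles at the Bragg point itself.

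We give that description here. When the Coulomb part of the tail dominates the oscillating part, the poles form one infinite geometric sequence. The diamagnetic term in the model of [3] always meets this condition, and the ratio of successive resonance energies, measured from the Bragg energy, tends to

$$
\exp\left(\frac{16\pi^2}{\sqrt3\,e^4}\right),
$$

where $e$ is the charge used in [3]. Section 2 derives the exact Jost function and its zeros for a general class of potentials. Section 3 applies this to planar QED, and Section 4 discusses the mechanism and its limits.

## 2 Jost function at a Bragg momentum

We consider the radial equation

$$
-u''+V(x)u=k^2u,\qquad x>0, \tag{1}
$$

with $V$ real and locally integrable. A self-adjoint boundary condition at the origin is represented by a nonzero solution $\varphi(x,k)$, entire in $k^2$ and real for real $k$.

For a scalar or matrix function $t(\theta)=\sum_n t^{(n)}e^{in\theta}$, write $\langle t\rangle=t^{(0)}$ and $\|t\|=\sum_n|t^{(n)}|$, where $|\cdot|$ is the operator norm. The functions of finite norm form a Banach algebra $\mathcal W$. We assume that $V(x)=\mathcal V(x,x)$ for large $x$, where

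$$
\mathcal V(x,\theta)=\int_0^\infty e^{-\mu x}\,\hat V(\mu,\theta)\,d\mu \tag{2}
$$

and the following two conditions hold.

**(A)** $\hat V$ is real, continuous in $\mu\ge0$ with values in $\mathcal W$, and $\|\hat V(\mu)\|\le Ce^{C\mu}$.

**(B)** For some $\delta_0>0$ and all $0\le\mu\le\delta_0$,

$$
\hat V=\sum_{s=1,\frac32,2,\dots}V_s(\theta)\frac{\mu^{s-1}}{\Gamma(s)},\qquad 
\sum_s\|V_s\|\frac{\delta_0^{s-1}}{\Gamma(s)}<\infty,\qquad 
V_s(\theta+\pi)=(-1)^{2s}V_s(\theta).
$$

Thus $V\sim\sum_s V_s(x)x^{-s}$, and this series may diverge. The simplest example is $V_1(x)/x$ plus a centrifugal term, with any real $\pi$-periodic $V_1\in\mathcal W$.

Fix a positive integer $\kappa$, the Bragg momentum, and put

$$
k=\kappa+\epsilon,\qquad \eta=\frac{\langle V_1\rangle}{2k},\qquad 
a=\frac{\langle V_1\rangle}{2\kappa},\qquad b=\frac{|V_1^{(2\kappa)}|}{2\kappa}. \tag{3}
$$

Until the last paragraph of this section we assume

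$$
0<b<|a|,\qquad \gamma:=\sqrt{a^2-b^2}. \tag{4}
$$

Let $f\simeq e^{ikx}x^{-i\eta}$ be the outgoing solution, constructed below, and let $W(f,\varphi)=f\varphi'-f'\varphi$. The Jost function, the Green function and the spectral density are

$$
F=W(f,\varphi),\qquad G(x,x')=\frac{\varphi(x_<)f(x_>)}{F},\qquad \varrho(k)=\frac{k}{\pi|F|^2}, \tag{5}
$$

so that $\operatorname{Im}G(x,x)=\pi\varrho\,\varphi(x)^2$ for real $k$. Resonances are the poles of $G$ continued from $\operatorname{Im}k>0$.

**Exact normal form:** The substitution

$$
u=e^{i\kappa x}y_1+e^{-i\kappa x}y_2,\qquad u'=ik\,(e^{i\kappa x}y_1-e^{-i\kappa x}y_2) \tag{6}
$$

turns (1) into

$$
y'=\big(i\epsilon\sigma_3+Q(x,x)\big)y,\qquad 
Q(x,\theta)=\frac{\mathcal V(x,\theta)}{2ik}
\begin{pmatrix}1&e^{-2i\kappa\theta}\\-e^{2i\kappa\theta}&-1\end{pmatrix}\sim\sum_sQ_s(\theta)x^{-s}. \tag{7}
$$

Put $M(\epsilon)=\langle Q_1\rangle$ and $M_0=M(0)$. The eigenvalues of $M_0$ are $\pm i\gamma$.

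We shall construct matrices $P(x,\epsilon)=1+O(1/x)$ and $N(\epsilon)$, holomorphic in a *full disc* around $\epsilon=0$, such that $y=Pw$ reduces (7) exactly to

$$
w'=\Big(i\epsilon\sigma_3+\frac{N(\epsilon)}{x}\Big)w. \tag{8}
$$

This is the radial massless Dirac equation in a Coulomb field. The first order of $P$ is the Harris–Lutz averaging transformation [17], as used in [15]. To reach all orders we use Borel summation [18], allowing $N$ to depend on $\epsilon$.

With $P=1+T(x,x)$, it suffices to solve

$$
(\partial_x+\partial_\theta)T=R,\qquad R:=i\epsilon[\sigma_3,T]+Q+QT-(1+T)\frac Nx. \tag{9}
$$

**Formal solution:** For $0<\delta\le\delta_0$, let $\mathcal G_\delta$ be the Banach space of formal matrix series $T=\sum_sT_s(\theta)x^{-s}$, $s=1,\frac32,2,\dots$, with the parity in (B) and the norm

$$
\|T\|_\delta=\sum_s\|T_s\|\frac{\delta^{s-1}}{\Gamma(s)}.
$$

It contains the series of $Q$. Since $\Gamma(s)\Gamma(s')\le\Gamma(s+s')$ for $s,s'\ge1$,

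$$
\|XY\|_\delta\le\delta\,\|X\|_\delta\|Y\|_\delta,\qquad \|\partial_xX\|_\delta\le\delta\,\|X\|_\delta. \tag{10}
$$

We choose

$$
N=M+i\epsilon\,[\sigma_3,\langle T_1\rangle], \tag{11}
$$

which makes $\langle R_1\rangle=0$. By parity, $\langle R_s\rangle$ and $\langle T_s\rangle$ also vanish for non-integer $s$. Define

$$
\mathcal IX=\sum_{n\ne0}\frac{X^{(n)}}{in}e^{in\theta},\qquad 
\mathcal JX=-\sum_{s=1,2,\dots}(s+\operatorname{ad}M_0)^{-1}\langle X_{s+1}\rangle\,x^{-s},
$$

where $\operatorname{ad}M_0=[M_0,\cdot\,]$ has eigenvalues $0$ and $\pm2i\gamma$. The inverses exist and have norm at most $C/s$. Hence $\|\mathcal I\|\le1$ and $\|\mathcal J\|\le C/\delta$, with $C$ independent of $\delta$. Equation (9) is now equivalent to

$$
T=\mathcal I\,(R-\partial_xT)+\mathcal J\Big(R-\frac{[M_0,T]}{x}\Big). \tag{12}
$$

Indeed, the oscillating part of (12) is the oscillating part of (9). Its mean reads $-s\langle T_s\rangle=\langle R_{s+1}\rangle$, which is the mean of (9).

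At $\epsilon=0$ the right side of (12) is affine in $T$, with linear part

$$
\mathcal LT=\mathcal I\Big(QT-\frac{TM_0}{x}-\partial_xT\Big)+\mathcal J\Big(\Big(Q-\frac{M_0}{x}\Big)T\Big).
$$

Separate from it the operator $\mathcal BT=\mathcal J\big((Q_1-M_0)T/x\big)$. By (10), $\|\mathcal B\|\le C$. Also $\mathcal B^2=0$, because $\mathcal B$ produces $\theta$-independent series and annihilates them.

Since $\|Q-Q_1/x\|_\delta\le C\delta^{1/2}$, the rest obeys $\|\mathcal L-\mathcal B\|\le C\delta^{1/2}$. Therefore

$$
1-\mathcal L=(1-\mathcal B)\big[1-(1+\mathcal B)(\mathcal L-\mathcal B)\big]
$$

is invertible for small $\delta$. We fix such a $\delta$.

The right side of (12) is holomorphic in $(T,\epsilon)$ with values in $\mathcal G_\delta$. The implicit function theorem thus gives a locally unique solution $T(\epsilon)\in\mathcal G_\delta$, holomorphic near $\epsilon=0$.

**Summation:** The series $\hat T(\mu)=\sum_sT_s\mu^{s-1}/\Gamma(s)$ converges in $\mathcal W$ for $0\le\mu\le\delta$. Let $\hat Q$ be obtained from $\hat V$ as in (7), and let $*$ denote convolution on $[0,\mu]$. Then (9) becomes

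$$
(in-\mu-i\epsilon\operatorname{ad}\sigma_3)\,\hat T^{(n)}
=\big(\hat Q-N+\hat Q*\hat T-(1*\hat T)N\big)^{(n)}. \tag{13}
$$

For $\mu\ge\delta$ and $|\epsilon|\le\delta/4$, the operator on the left has an inverse of norm at most $2/\delta$, for every $n$. So (13) is there a linear Volterra equation of the second kind in $\mathcal W$. It extends $\hat T$ continuously to all $\mu\ge0$, holomorphically in $\epsilon$. Condition (A) and Gronwall's inequality give $\|\hat T(\mu)\|\le C'e^{C'\mu}$, uniformly in $\epsilon$.

The Laplace transform $T(x,\theta)=\int_0^\infty e^{-\mu x}\hat T\,d\mu$ therefore exists for $x>C'$ and is $O(1/x)$. It solves (9) mode by mode. Both $\partial_xT$ and $\partial_\theta T=R-\partial_xT$ are continuous with values in $\mathcal W$, so $T$ is $C^1$. This proves (8) for large $x$.

The equations are invariant under $X\mapsto\sigma_1\bar X\sigma_1$ combined with $\epsilon\mapsto\bar\epsilon$. By uniqueness, so are $P$ and $N$. By (11), the diagonal of $N$ is that of $M$. Hence

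$$
N=-i\begin{pmatrix}\eta&\beta\\-\beta^*&-\eta\end{pmatrix},\qquad 
\beta^*(\epsilon)=\overline{\beta(\bar\epsilon)},\qquad |\beta(0)|=b. \tag{14}
$$

The function $\nu=\sqrt{\eta^2-\beta\beta^*}$ is holomorphic near $\epsilon=0$ and real for real $\epsilon$, with $\nu(0)=\gamma$. Below we shrink the disc whenever necessary.

**The outgoing solution:** Equation (8) is solved by confluent hypergeometric functions, as in [7–9]. Put

$$
\zeta=-2i\epsilon,\quad \arg\zeta=\arg\epsilon-\tfrac\pi2,\quad z=\zeta x,\quad p=i(\eta+\nu),\quad q=1+2i\nu .
$$

Tricomi's function satisfies [19]

$$
\begin{aligned}
(z\partial_z+p)\,U(p,q,z)&=p(p-q+1)\,U(p+1,q,z),\\
(z\partial_z+q-p-1-z)\,U(p+1,q,z)&=-U(p,q,z).
\end{aligned}
$$

Since $p(p-q+1)=-\beta\beta^*$, these identities show that

$$
w_{\rm out}=\zeta^{i\eta}z^{i\nu}e^{-z/2}
\begin{pmatrix}U(p,q,z)\\-i\beta^*U(p+1,q,z)\end{pmatrix} \tag{15}
$$

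solves (8). As $U(p,q,z)\simeq z^{-p}$, we have $w_{\rm out}\simeq x^{-i\eta}e^{i\epsilon x}(1,0)^T$ for $0\le\arg\epsilon\le\pi$. Through (6), $Pw_{\rm out}$ gives the outgoing solution $f$.

Next we use the connection formula [19]

$$
U(p,q,z)=\frac{\Gamma(1-q)}{\Gamma(p-q+1)}\,{}_1F_1(p;q;z)
+\frac{\Gamma(q-1)}{\Gamma(p)}\,z^{1-q}\,{}_1F_1(p-q+1;2-q;z).
$$

It splits (15) into multiples of

$$
w_\pm=x^{\pm i\nu}e^{-z/2}
\begin{pmatrix}{}_1F_1(i\eta\pm i\nu;\,1\pm2i\nu;\,z)\\[2pt]
-\dfrac{\beta^*}{\eta\mp\nu}\;{}_1F_1(1+i\eta\pm i\nu;\,1\pm2i\nu;\,z)\end{pmatrix}.
$$

These are independent solutions of (8), holomorphic in the whole disc. Let $u_\pm$ be the corresponding solutions of (1), extended to all $x>0$. Then

$$
f=\zeta^{i\eta}\sum_\pm\frac{\Gamma(\mp2i\nu)}{\Gamma(i\eta\mp i\nu)}\,\zeta^{\pm i\nu}u_\pm, \tag{16}
$$

and so

$$
F=\zeta^{i\eta}\big(C_+\zeta^{i\nu}+C_-\zeta^{-i\nu}\big),\qquad 
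C_\pm=\frac{\Gamma(\mp2i\nu)}{\Gamma(i\eta\mp i\nu)}\,W(u_\pm,\varphi). \tag{17}
$$

Only the powers of $\zeta$ are multivalued. Hence (16) and (17) continue $G$ meromorphically to the entire Riemann surface of $\log\epsilon$ over the punctured disc.

The modulus of $C_+/C_-$ is fixed by reality. For real $\epsilon$, the function $\sigma_1\bar w_+$ solves (8). Comparing leading terms at $x=0$ gives $\sigma_1\bar w_+=-\beta w_-/(\eta-\nu)$. The symmetry of $P$ then yields

$$
\bar u_+=-\frac{\beta}{\eta-\nu}\,u_-,\qquad \Big|\frac{\beta}{\eta-\nu}\Big|^2=\frac{\eta+\nu}{\eta-\nu}. \tag{18}
$$

Since $\varphi$ is real, the two Wronskians in (17) can only vanish together. That is impossible, because $u_\pm$ are independent and $\varphi\ne0$. Using $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$, we obtain

$$
C_\pm(0)\ne0,\qquad \left|\frac{C_-(0)}{C_+(0)}\right|^2=\frac{\sinh\pi(a+\gamma)}{\sinh\pi(a-\gamma)}. \tag{19}
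$$

We may therefore write $-C_-/C_+=e^{2i\nu\Lambda}$ with $\Lambda(\epsilon)$ holomorphic. This gives the exact form

$$
\boxed{\,F(k)=F_0(\epsilon)\,\zeta^{i\eta}\,\sin\!\big[\nu(\epsilon)\big(\log\zeta-\Lambda(\epsilon)\big)\big],\,} \tag{20}
$$

where $F_0=2iC_+e^{i\nu\Lambda}$ is holomorphic and nonzero. By (19),

$$
\operatorname{Im}\Lambda(0)=-\operatorname{sgn}(a)\Big(\frac\pi2+\chi\Big),\qquad 
\chi=\frac1{4\gamma}\log\frac{1-e^{-2\pi(|a|+\gamma)}}{1-e^{-2\pi(|a|-\gamma)}}>0. \tag{21}
$$

The number $\epsilon_*=\frac12\exp(\operatorname{Re}\Lambda(0))$ is defined up to powers of $e^{\pi/\gamma}$. It plays the role of Efimov's three-body parameter.

**Poles and spectral density:** With $\ell=\log\zeta$, so that $\epsilon=\frac i2e^\ell$, the zeros of (20) are the solutions of

$$
\ell=\Lambda(\epsilon)-\frac{\pi n}{\nu(\epsilon)},\qquad n\in\mathbb Z. \tag{22}
$$

Put $\ell_n=\Lambda(0)-\pi n/\gamma$. On the disc $|\ell-\ell_n|\le1$, the right side of (22) is $\ell_n+O(ne^{-\pi n/\gamma})$. For large $n$, Rouché's theorem gives exactly one root in this disc, and it is simple.

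There are no other zeros with small $|\epsilon|$, on any sheet. Indeed, $\Lambda$ is bounded and $\frac1{2\gamma}\le\operatorname{Re}\frac1\nu\le\frac2\gamma$. The real part of (22) therefore forces $n$ to be large and positive, with $|\epsilon|\le Ce^{-\pi n/2\gamma}$. Substituting this back into (22) gives $|\ell-\ell_n|<1$.

By (16), $f$ is never identically zero, so each of these zeros is a pole of $G$. For $a>0$ the poles are at

$$
k_n-\kappa=\epsilon_*\,e^{-i\chi}\,e^{-\pi n/\gamma}\big[1+O(ne^{-\pi n/\gamma})\big]. \tag{23}
$$

On the real axis, $\arg\zeta=\mp\pi/2$ for $\pm\epsilon>0$. Inserting $2|\sin(X+iY)|^2=\cosh2Y-\cos2X$ into (5) gives

$$
\varrho(k)=\frac{\varrho_*\,e^{\mp\pi a}\,\big[1+O(\epsilon\log|\epsilon|)\big]}
{\cosh(2\gamma\chi_\pm)-\cos\!\big(2\gamma\log(|\epsilon|/\epsilon_*)\big)},\qquad \epsilon\to0^\pm, \tag{24}
$$

with a constant $\varrho_*>0$, $\chi_+=\chi$ and $\chi_-=\pi+\chi$. For $a<0$, the argument $-\chi$ in (23) becomes $\pi+\chi$, and $\chi_+$ and $\chi_-$ are exchanged.

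**Short-range terms:** Add to $V$ a real, locally integrable $h$ with $\int_1^\infty e^{cx}|h|\,dx<\infty$ for some $c>0$. Let $K(x,x')$ solve (1) in $x$, with $K=0$ and $\partial_xK=-1$ at $x=x'$.

For small $\epsilon$ and large $x$, the matrix in (7) has norm at most $c/4$. Hence $u_\pm=O(e^{cx/4})$, and $K=O(e^{c(x'-x)/4})$ for $x'\ge x$, uniformly in $\epsilon$. The equation

$$
u^h(x)=u(x)+\int_x^\infty K(x,x')\,h(x')\,u^h(x')\,dx'
$$

can then be solved by iteration. It maps solutions of (1) to solutions of the perturbed equation, with $u^h-u=O(e^{-3cx/4})$.

This map is linear, injective and holomorphic in $\epsilon$, and it commutes with conjugation for real $\epsilon$. It therefore preserves (16), (18) and the outgoing asymptotics, which are all that was used afterwards. We have proved the following.

> **Theorem.** Let $V$ satisfy (A) and (B), up to a short-range term $h$, and let $0<b<|a|$. Near $k=\kappa$, the Green function continues meromorphically to every sheet of $\log(k-\kappa)$, with Jost function (20). Its poles there are simple and form the single infinite sequence (23), and the spectral density obeys (24), with the stated changes if $a<0$. The constants $\gamma$ and $\chi$ depend only on $a$ and $b$.

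**The subcritical case:** Let $b>|a|$ and $\sigma=\sqrt{b^2-a^2}$, with $2\sigma\notin\mathbb Z$. Then $s+\operatorname{ad}M_0$ is still invertible for $s=1,2,\dots$, so the derivation of (17) holds with $i\nu(0)=\sigma$. The coefficients $C_\pm$ do not both vanish at $\epsilon=0$.

In a sector of bounded argument, each of the two terms in (17) is either identically zero or comparable to $|\epsilon|^{m_\pm\pm\sigma}$, with integers $m_\pm\ge0$. The exponents differ, so no zeros accumulate at $\kappa$ in such a sector. When $C_-(0)\ne0$, $\varrho$ vanishes like $|\epsilon|^{2\sigma}$, which for $a=0$ is the known pseudogap [12, 15].

## 3 Resonances of the photon Schrödinger equation

In the two-body equation of [3], the vector potential is $e^2\epsilon^{ij}\partial_j$ acting on the propagator $\frac12J_0(\Omega r)$. Here $\Omega=\sqrt2\,\omega$, with $\omega$ the gauge-field energy. We omit the constant phase of the propagator, as Hermiticity requires and as the final equations of [3] do. Up to orientation, the vector potential is

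$$
A_\phi=\lambda\,\Omega\,J_1(\Omega r),\qquad \lambda=\frac{e^2}{2}.
$$

Put $x=\Omega r$ and measure the relative momentum $k$ in units of $\Omega$. The wave function $e^{iL\phi}u(x)/\sqrt x$ then obeys (1) with

$$
V(x)=\Big(\frac Lx+\lambda J_1(x)\Big)^2-\frac1{4x^2},\qquad \varphi\simeq x^{|L|+1/2}\quad(x\to0). \tag{25}
$$

This differs from the radial equation printed in [3], where $L$ is shifted by $A_\phi$. The minimal coupling from which that equation starts shifts $L$ by $rA_\phi$.

The factor matters. Without it the potential is integrable at infinity, and the spectral density is continuous for all $k>0$. With or without it, the Hamiltonian is the square of a kinetic momentum, so it has no negative-energy Efimov states.

To check (A) and (B), we use Hankel's integral [20],

$$
H_1^{(1)}(x)=\sqrt{\frac2{\pi x}}\,\frac{e^{i(x-3\pi/4)}}{\Gamma(3/2)}\int_0^\infty e^{-t}\,t^{1/2}\Big(1+\frac{it}{2x}\Big)^{1/2}dt .
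$$

Setting $t=\mu x$, integrating by parts and taking the real part gives

$$
J_1(x)=\int_0^\infty e^{-\mu x}\,\hat\jmath(\mu,x)\,d\mu,\qquad 
\hat\jmath(\mu,\theta)=\frac{\sqrt2}{\pi}\operatorname{Re}\frac{e^{i(\theta-3\pi/4)}(1+i\mu)}{\sqrt{\mu(1+i\mu/2)}} .
$$

The function $\hat\jmath$ is odd under $\theta\to\theta+\pi$ and bounded as $\mu\to\infty$. It equals $\mu^{-1/2}$ times a power series convergent for $|\mu|<2$. Therefore

$$
\hat V=\big(L^2-\tfrac14\big)\mu+2L\lambda\,(1*\hat\jmath)+\lambda^2\,\hat\jmath*\hat\jmath
$$

satisfies (A) and (B). Only the diamagnetic term contributes at order $1/x$:

$$
V_1(\theta)=\frac{\lambda^2}{\pi}\,(1-\sin2\theta).
$$

At $\kappa=1$ this gives

$$
a=\frac{\lambda^2}{2\pi},\qquad b=\frac a2,\qquad \gamma=\frac{\sqrt3\,\lambda^2}{4\pi}. \tag{26}
$$

Condition (4) thus holds for every $\lambda\ne0$ and every real $L$, with no tuning.

**Efimov connection:** By the theorem, each partial wave has infinitely many resonances $E_n=k_n^2$ accumulating at the Bragg energy $E=1$. They satisfy

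$$
\boxed{\;\frac{E_n-1}{E_{n+1}-1}\longrightarrow\exp\Big(\frac{4\pi^2}{\sqrt3\,\lambda^2}\Big),\qquad \arg(E_n-1)\longrightarrow-\chi,\;} \tag{27}
$$

where

$$
\chi=\frac{\pi}{\sqrt3\,\lambda^2}\,\log\frac{1-\exp[-(1+\frac{\sqrt3}{2})\lambda^2]}{1-\exp[-(1-\frac{\sqrt3}{2})\lambda^2]}. \tag{28}
$$

Neither limit depends on $L$, on $\omega$, on the mass or on short-range forces. The number of members of the tower with $|E_n-1|>\tau$ is

$$
\frac\gamma\pi\log\frac1\tau+O(1),\qquad\tau\to0 .
$$

This is the logarithmic count anticipated in [3], with the free constant replaced by the derived value $s_0=\gamma=\sqrt3\,e^4/16\pi$.

The angle $\chi$ determines the widths. At strong coupling,

$$
\chi\simeq\frac{\pi}{\sqrt3\,\lambda^2}\exp\Big[-\Big(1-\frac{\sqrt3}{2}\Big)\lambda^2\Big],
$$

so the resonances are exponentially narrow compared with their spacing.

The limiting ray of the tower lies on the sheet reached directly through $k>1$ when $\chi<\pi$. By (21), this is equivalent to $e^{2\pi a}>2\cosh2\pi\gamma$, that is,

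$$
\exp(\lambda^2)>2\cosh\big(\sqrt3\,\lambda^2/2\big).
$$

This holds above a single threshold value of $\lambda^2$, which lies between $1$ and $1.1$.

At weaker coupling the poles move to further sheets, but their effect on the real axis remains large. Since $(1-e^{-t})/t$ is decreasing, (21) gives

$$
2\gamma\chi<\frac12\log\frac{a+\gamma}{a-\gamma}=\log(2+\sqrt3),
$$

and hence $\cosh2\gamma\chi<2$. By (24), the limiting peak-to-valley ratio of the spectral density just above the Bragg energy is

$$
\frac{\cosh2\gamma\chi+1}{\cosh2\gamma\chi-1}>3
$$

for every coupling.

## 4 Discussion and Conclusion

The result has a simple heuristic picture. The oscillating part of $A_\phi^2$ opens a local band gap of half-width $b/x$ in $\epsilon$, while its mean lifts the centre of the gap by $a/x$. If $a>b$, a pair with small $\epsilon>0$ lies in the lower band for $x<(a-b)/\epsilon$. It can leave only by tunnelling across the gap, which ends at $x=(a+b)/\epsilon$. Both distances scale as $1/\epsilon$, and this is the origin of the discrete scale invariance.

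The form of $\gamma$ and $\chi$ is that of atomic collapse [7–9]. What is new is that a non-relativistic operator realizes this problem exactly, at an energy inside its continuum. There the subleading terms of the potential decay only as powers and oscillate, so that ordinary complex scaling does not apply. The normal form absorbs all of them into functions holomorphic in $\epsilon$.

The mechanism is natural for gauge couplings. Whenever $V_1$ is the square of a nonzero vector-potential amplitude, it is non-negative, and so $|V_1^{(2\kappa)}|<\langle V_1\rangle$. Every such potential in our class has a tower at each $\kappa$ with $V_1^{(2\kappa)}\ne0$. Replacing $J_1$ at large distance by $J_1\cos\alpha+Y_1\sin\alpha$ only shifts the phase $\theta$, and leaves (27) unchanged. An exponentially localized Chern–Simons flux shifts $L$ and adds a short-range term, so it too leaves (27) unchanged.

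An additional Coulomb potential $Z/x$ does change the tower, since it shifts $a$ by $Z/2$. The tower persists for $|\lambda^2/\pi+Z|>\lambda^2/2\pi$, and its ratio $e^{\pi/\gamma}$ diverges at the ends of this range. In the complementary interval the subcritical result of Section 2 applies. The borderline $b=|a|$ and the values with $2\sigma\in\mathbb Z$ have not been treated, and the error terms are not claimed to be uniform in $L$ or $\lambda$.

We have taken the two-body Hamiltonian of [3] as the model and have not rederived it from the field theory. Within that model the Efimov tower exists and is given by (27) and (28). It is a two-body effect at the Bragg energy, distinct from the three-body bound states of [4].
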